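\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[A sharp inequality between paths and stars]{A sharp inequality between paths and stars in the local profile of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C05, 05C35}
\keywords{trees, subtrees, local profile, paths, stars, sharp inequalities}

\begin{abstract}
Let $p_1$ and $p_2$ be the limiting proportions of paths and of stars among the $k$-vertex subtrees of a sequence of large trees. It is known that $p_1=0$ forces $p_2=1$. We find the optimal quantitative form of this fact: $1-p_2\le C_kp_1^{\gamma_k}$, where $\gamma_5=1/3$, $\gamma_k=(k-2)^{-2}$ for $k\ge6$, and $C_k$ is explicit. For every $k\ge5$, both the exponent and the constant are best possible. We also show that the smallest possible value of $p_1+p_2$ is $((e+o(1))k)^{-k}$.
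\end{abstract}

\maketitle

\section{Introduction}

The study of local profiles of trees was initiated by Bubeck and Linial \cite{BL}. Write $|T|$ for the order of a tree $T$, $d(v)$ for the degree of a vertex $v$, $c(H,T)$ for the number of subtrees of $T$ isomorphic to $H$, and $Z_k(T)$ for the total number of $k$-vertex subtrees. The \emph{$k$-profile} of $T$ is the vector of the ratios $c(H,T)/Z_k(T)$, where $H$ ranges over the isomorphism types of $k$-vertex trees. Its first two entries belong to the path $P_k$ and the star $S_k$:
$$p_1^{(k)}(T)=\frac{c(P_k,T)}{Z_k(T)},\qquad p_2^{(k)}(T)=\frac{c(S_k,T)}{Z_k(T)}.$$
Let $\Delta(k)$ be the set of all limits of $k$-profiles of trees $T_n$ with $|T_n|\to\infty$. This set is convex \cite[Theorem 1]{BL}.

Answering a question from \cite{BL}, Czabarka, Sz\'ekely and Wagner \cite[Theorem 1]{CSW} proved that for $k\ge4$ and $|T_n|\to\infty$, the conditions
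$$p_1^{(k)}(T_n)\to0,\qquad \frac{Z_k(T_n)}{|T_n|}\to\infty,\qquad \frac1{|T_n|}\sum_v d(v)^{k-1}\to\infty,\qquad p_2^{(k)}(T_n)\to1$$
are equivalent. The equivalence of the first and the last was found independently by Bubeck, Edwards, Mania and Supko \cite[Theorem 2]{BEMS}, whose bounds appear to be the strongest known: if $k\ge6$ and $p\in\Delta(k)$, then
\begin{equation}\label{eq:bems}
1-p_2\le e(k-1)!\,(k-1)^{\eta}\,p_1^{1-\eta/(k-1)},\qquad\text{where}\quad \eta=\frac{k-2+\sqrt{k^2-4}}2,
\end{equation}
and if $p\in\Delta(5)$, then $1-p_2\le p_1+2\cdot4^{2+\sqrt3}p_1^{(2-\sqrt3)/4}$. Linear inequalities for $\Delta(5)$ are proved in \cite{BL,BEMS} and \cite[Section IV.3]{GPT}, and other problems from \cite{BL} are solved in \cite{CKMW}. These results leave the following open.

\begin{question}
How large can $1-p_2$ be if $p\in\Delta(k)$ and $p_1$ is small?
\end{question}

For $k=4$ we have $1-p_2=p_1$, so there is nothing to ask. We give an asymptotically exact answer for all larger $k$. Put
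$$\gamma_5=\frac13,\qquad C_5=\sqrt[3]{72},$$
and for $k\ge6$ put
$$\gamma_k=\frac1{(k-2)^2},\qquad C_k=\frac{(k-2)^{2-1/(k-2)}}{((k-2)!)^{1/(k-2)^2}}.$$

\begin{theo}\label{thm:main}
Let $k\ge5$. Every $p\in\Delta(k)$ satisfies
\begin{equation}\label{eq:main}
1-p_2\le C_k\,p_1^{\gamma_k}.
\end{equation}
Neither the exponent nor the constant can be improved. In fact,
$$\sup\{1-p_2:\ p\in\Delta(k),\ p_1=\xi\}\sim C_k\,\xi^{\gamma_k}\qquad\text{as }\xi\to0^+.$$
\end{theo}

For $k=5$, the exponent rises from about $0.067$ to $1/3$. For $k=6$, the bound \eqref{eq:bems} is about $7.7\cdot10^5\,p_1^{0.034}$, while the sharp bound is about $9.28\,p_1^{0.0625}$. In general, the exponent in \eqref{eq:bems} is less than $(k-1)^{-2}$ and the constant grows superexponentially, whereas $C_k<(k-2)^2$. Theorem~\ref{thm:main} describes the boundary of the region of possible pairs $(p_1,p_2)$ to first order at the star; we do not determine the exact boundary for fixed $p_1>0$.

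We deduce \eqref{eq:main} from inequalities that hold in every finite tree, with no error term.

\begin{theo}\label{thm:finite}
Let $T$ be a tree with at least $k$ vertices. If $k\ge6$, then
\begin{equation}\label{eq:finite}
1-p_2^{(k)}(T)\le C_k\Big(\frac{|T|}{Z_k(T)}\Big)^{\gamma_k}.
\end{equation}
If $k=5$, the same holds with $|T|$ replaced by $\max(|T|,c(P_5,T))$.
\end{theo}

The method also determines the minimum of $p_1+p_2$ over $\Delta(k)$ up to a factor $e^{o(k)}$ (Corollary~\ref{cor:sum}). In Section~\ref{sec:sizes}, it gives the optimal exponent when subtrees of two different sizes are compared.

\section{Proof of the main theorem}\label{sec:main}

We prove Theorem~\ref{thm:finite} for $k\ge6$ and then for $k=5$, and construct the extremal trees afterwards. The first lemma connects the two theorems. Its first assertion was observed in \cite{BEMS}.

\begin{lemma}\label{lem:paths}
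Let $k\ge4$. If $T$ has diameter at least $2k$, then $c(P_k,T)\ge|T|-k$. For any sequence of trees with $|T_n|\to\infty$,
$$\frac{|T_n|}{Z_k(T_n)}\le p_1^{(k)}(T_n)+o(1).$$
\end{lemma}

\begin{proof}
Fix a path $R$ with at least $2k$ edges. From a vertex $v\notin R$, walk towards $R$ and then along $R$ towards its more distant end, stopping after $k-1$ steps. This gives a copy of $P_k$, and $v$ can be recovered as its end that is farther from $R$. Another $|R|-k+1$ copies lie inside $R$. This proves the first assertion, and hence the second along the trees of diameter at least $2k$. Along the other trees, we use \cite[Lemma 4]{CSW}: if $|T_n|\to\infty$ and the diameters are bounded, then $Z_k(T_n)/|T_n|\to\infty$.
\end{proof}

Let $k\ge4$ and $|T|\ge k$, and write
$$m=k-1,\qquad r=k-2.$$
Choose a root of $T$. We write $u\to v$ if $v$ is a child of $u$, and $b(u)$ for the number of children of $u$. Set
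$$M_\alpha=\sum_{u\in V(T)}b(u)^\alpha\quad(\alpha\ge1),\qquad \rho=\Big(\frac{M_1}{M_m}\Big)^{1/r^2}.$$
Then $M_1=|T|-1$, $M_\alpha$ is nondecreasing in $\alpha$, and $0<\rho\le1$. By H\"older's inequality,
\begin{equation}\label{eq:interp}
M_\alpha\le M_m^{(\alpha-1)/r}M_1^{(m-\alpha)/r}=M_m\,\rho^{r(m-\alpha)}\qquad(1\le\alpha\le m).
\end{equation}

For a rooted tree $H$, let $h_u(H)$ be the number of maps $V(H)\to V(T)$, not necessarily injective, that send the root to $u$ and preserve the relation $\to$. Put $h(H)=\sum_uh_u(H)$. If $H_1,\dots,H_s$ are the branches of $H$, rooted at the children of its root, then
\begin{equation}\label{eq:rec}
h_u(H)=\prod_{i=1}^s g_i(u),\qquad\text{where}\quad g_i(u)=\sum_{v:\,u\to v}h_v(H_i).
\end{equation}
The next lemma is a rooted relative of Sidorenko's theorem \cite{Sid} that the star has the most homomorphisms into any graph among trees of given order. A proof of that theorem by H\"older's inequality is given in \cite{LM}.

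\begin{lemma}\label{lem:sid}
If $H$ is a rooted tree with $j\ge1$ edges and $\alpha\ge j$ is real, then
$$\sum_u h_u(H)^{\alpha/j}\le M_\alpha.$$
\end{lemma}

\begin{proof}
We use induction on $j$. Let $H_i$ have $j_i$ edges, so that $\sum_i(j_i+1)=j$. By \eqref{eq:rec} and H\"older's inequality with weights $(j_i+1)/j$, it suffices to prove that $\sum_ug_i(u)^q\le M_\alpha$ for each $i$, where $q=\alpha/(j_i+1)\ge1$. If $j_i=0$, then $g_i=b$ and this is an equality. Otherwise convexity, H\"older's inequality and the induction hypothesis give
\begin{align}
\sum_ug_i(u)^q&\le\sum_{u\to v}b(u)^{q-1}h_v(H_i)^q\notag\\
&\le\Big(\sum_{u\to v}b(u)^{\alpha-j_i-1}\Big)^{\frac1{j_i+1}}\Big(\sum_{u\to v}h_v(H_i)^{\alpha/j_i}\Big)^{\frac{j_i}{j_i+1}}
\le M_{\alpha-j_i}^{\frac1{j_i+1}}M_\alpha^{\frac{j_i}{j_i+1}}.\label{eq:branch}
\end{align}
The last step uses that a vertex $u$ is the parent in $b(u)$ edges and the child in at most one. Since $M_{\alpha-j_i}\le M_\alpha$, we are done.
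\end{proof}

We can now show that each edge not incident with the root of $H$ costs a factor $\rho$.

\begin{lemma}\label{lem:shape}
Let $H$ be a rooted tree with $m$ edges, exactly $j$ of which are not incident with the root. Then $h(H)\le M_m\rho^j$. If $j=2$ and $H$ has height $3$, then $h(H)\le M_m\rho^3$.
\end{lemma}

\begin{proof}
There are $m-j$ branches, and their numbers of edges $j_i$ add up to $j\le r$. If $j_i=0$, then $g_i=b$. If $j_i\ge1$, then by H\"older's inequality
$$g_i(u)\le b(u)^{1-j_i/r}\Big(\sum_{v:\,u\to v}h_v(H_i)^{r/j_i}\Big)^{j_i/r}.$$
In the product of these bounds, the exponent of $b(u)$ is $m-j-j/r=m(1-j/r)$. We sum over $u$ and apply H\"older's inequality again:
\begin{equation}\label{eq:shape}
h(H)\le M_m^{1-j/r}\prod_{i:\,j_i\ge1}\Big(\sum_vh_v(H_i)^{r/j_i}\Big)^{j_i/r}.
\end{equation}
Each inner sum is at most $M_r\le M_m\rho^r$ by Lemma~\ref{lem:sid} and \eqref{eq:interp}, which proves the first claim.

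In the second case, the only branch with an edge is a path with two edges, rooted at an end. Apply \eqref{eq:branch} to this path, with $\alpha=r$ and $j_i=1$. It shows that the inner sum in \eqref{eq:shape} is at most $(M_{r-1}M_r)^{1/2}\le M_m\rho^{3r/2}$, and the second claim follows.
\end{proof}

Let $\mathcal H_j$ be the set of trees on $\{0,1,\dots,m\}$, rooted at $0$, in which the root has degree $m-j$. Their Pr\"ufer codes are the words of length $r$ with exactly $j$ nonzero letters, so $|\mathcal H_j|=\binom rjm^j$.

\begin{cor}\label{cor:count}
We have
\begin{equation}\label{eq:Z}
m!\,Z_k(T)\le\sum_{j=0}^r\sum_{H\in\mathcal H_j}h(H)\le M_m(1+m\rho)^r\le k^{k-2}M_m
\end{equation}
and
\begin{equation}\label{eq:S}
m!\,c(S_k,T)\ge M_m\Big(1-\binom m2\rho^r\Big).
\end{equation}
\end{cor}

\begin{proof}
A $k$-vertex subtree of $T$ has $m!$ labellings by $0,\dots,m$ in which its vertex nearest to the root of $T$ gets the label $0$. Each labelled subtree defines a tree $H\in\bigcup_j\mathcal H_j$ and a map counted by $h(H)$, and it is determined by this map. Thus \eqref{eq:Z} follows from Lemma~\ref{lem:shape} and the binomial theorem.

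Of the $b^m$ words of length $m$ over $b$ letters, at most $\binom m2b^r$ repeat a letter. Hence $m!\,c(S_k,T)\ge\sum_um!\binom{b(u)}m\ge M_m-\binom m2M_r$, and \eqref{eq:interp} gives \eqref{eq:S}.
\end{proof}

This already yields the exponent in \eqref{eq:finite}. The constant is governed by the trees in $\mathcal H_1$, for which we need a better estimate. The gain comes from the fact that a vertex cannot be of optimal degree both as a parent and as a child. Set
$$\tau=r^{1/r}m^{-1/r^2},\qquad \varepsilon=\rho/\tau.$$

\begin{lemma}\label{lem:first}
For every $H\in\mathcal H_1$,
$$h(H)=\sum_{u\to v}b(u)^{r-1}b(v)\le\Big(\frac rm\,\varepsilon+r^{2/(r-1)}\varepsilon^2\Big)M_m.$$
\end{lemma}

\begin{proof}
The equality is an instance of \eqref{eq:rec}. Define
$$a=1-\frac1r,\qquad y_0=\frac{\varepsilon^{-r}}r,\qquad K=\frac{\varepsilon y_0^r}r=\varepsilon^{1-r^2}r^{-m},\qquad\theta=K^{1/(r-1)},$$
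and note that $y_0/\theta=r^{2/(r-1)}\varepsilon$. For $x,y\ge0$, the weighted arithmetic--geometric mean inequality with weights $a$ and $1/r$ gives
\begin{equation}\label{eq:young}
x^{r-1}y\le a\varepsilon x^r+\varepsilon y_0y^r\qquad\text{and}\qquad\varepsilon y_0y^r\le a\varepsilon y^m+Ky.
\end{equation}
We claim that
$$x^{r-1}y\le a\varepsilon x^r\mathbf 1_{x>\theta}+a\varepsilon y^m\mathbf 1_{y\le\theta}+r^{2/(r-1)}\varepsilon^2y^m+Ky.$$
If $x\le\theta$, the last term alone is large enough. If $x>\theta\ge y$, combine the two parts of \eqref{eq:young}. If $x,y>\theta$, use the first part and $\varepsilon y_0y^r\le\varepsilon(y_0/\theta)y^m$.

Now take $x=b(u)$, $y=b(v)$ and sum over all edges $u\to v$. The first term involves only vertices with $b>\theta$ and the second only vertices with $b\le\theta$, so together they contribute at most $a\varepsilon M_m$. Therefore
$$h(H)\le\big(a\varepsilon+r^{2/(r-1)}\varepsilon^2\big)M_m+KM_1.$$
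Finally, $KM_1=\varepsilon\tau^{r^2}r^{-m}M_m=\frac{\varepsilon}{rm}M_m$ and $a+\frac1{rm}=\frac rm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} for $k\ge6$]
Here $r\ge4$. We have $\tau\le r^{(r-1)/r^2}<1.3$: for $4\le r\le7$ this is a direct computation, and for $r\ge8$ it follows from $r^{1/r}\le8^{1/8}<1.3$. Put $w=r^2\varepsilon$, so that $\rho=\tau w/r^2$. The definition of $C_k$ and \eqref{eq:Z} give
$$C_k\Big(\frac{|T|}{Z_k(T)}\Big)^{1/r^2}\ge C_k\Big(\frac{M_1}{Z_k(T)}\Big)^{1/r^2}=w\Big(\frac{M_m}{m!\,Z_k(T)}\Big)^{1/r^2}\ge\frac{w}{(1+m\rho)^{1/r}}.$$
Moreover, $(1+m\rho)^{1/r}\le1+m\tau w/r^3\le1+w/8$. So it suffices to show that
\begin{equation}\label{eq:goal}
1-p_2^{(k)}(T)\le\frac w{1+w/8}.
\end{equation}
This is trivial if $w\ge8/7$, and we assume that $w<8/7$.

Of the trees in $\mathcal H_2$, exactly $mr(r-1)$ have height $3$, and there are $mr(r-1)^2/2$ others. Inserting Lemmas~\ref{lem:shape} and~\ref{lem:first} into the first inequality of \eqref{eq:Z}, we obtain $m!\,Z_k(T)\le(1+U)M_m$ with
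$$U=w+\frac{m\,r^{2/(r-1)}}{r^3}w^2+\frac{mr(r-1)^2}2\rho^2+mr(r-1)\rho^3+\sum_{j=3}^r\binom rj(m\rho)^j.$$
Substitute $\rho=\tau w/r^2$ and write $U=w+\sum_{j\ge2}u_jw^j$. The function $m\,r^{2/(r-1)}/r^2$ decreases in $r$ and is less than $0.79$ at $r=4$. Also $m(r-1)\le r^2$, $\tau^2/2\le0.845$ and $m\tau/r\le1.625$. Consequently,
\begin{align*}
u_2&\le\frac{0.79}r+0.845\Big(1-\frac1r\Big)\le0.845,\\
u_3&\le\frac{1.3^3}{64}+\frac{1.625^3}{6}<0.75,\\
u_j&\le\frac{1.625^j}{j!}<0.75\Big(\frac12\Big)^{j-3}\qquad(j\ge4).
\end{align*}
Thus $u_j\le0.86\,(7/8)^{j-2}$ for all $j\ge2$, and summing the geometric series gives
\begin{equation}\label{eq:U}
U\Big(1-\frac{7w}8\Big)\le w\Big(1-\frac{7w}8\Big)+0.86w^2=w-0.015w^2.
\end{equation}

Next, let $\delta=\binom m2\rho^r$. Then $\delta\le\binom m2\rho^4=m\tau^4w^4/(2r^7)\le w^4/2000$. As $w<8/7$, this implies $\delta<1$ and $\delta(1+w/8)\le0.001w^2$. Together with \eqref{eq:U}, we get
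$$U\Big(1-\frac{7w}8\Big)+\delta\Big(1+\frac w8\Big)\le w,\qquad\text{that is,}\qquad\frac{U+\delta}{1+U}\le\frac w{1+w/8}.$$
By \eqref{eq:S}, we have $p_2^{(k)}(T)\ge(1-\delta)/(1+U)$, so \eqref{eq:goal} follows.
\end{proof}

The case $k=5$ is different, because a vertex with many neighbours of large degree is the midpoint of very many $5$-vertex paths. Let $P$ and $S$ be the numbers of $5$-vertex paths and stars in $T$, and let $Y$ count the remaining $5$-vertex subtrees. Write $x_v=d(v)-1$.

\begin{lemma}\label{lem:five}
For every tree with at least five vertices and every real $t>0$,
$$Y\le\frac1{3t}\sum_vx_v^4+\frac{t^2}6\sum_vx_v+2tP.$$
\end{lemma}

\begin{proof}
Each subtree counted by $Y$ has exactly one edge that is not pendant, so
$$Y=\sum_{uv\in E(T)}\bigg(\binom{x_u}2x_v+\binom{x_v}2x_u\bigg)\le\sum_{uv\in E(T)}W_{uv},\qquad W_{uv}=\frac{x_ux_v(x_u+x_v)}2.$$
For each vertex $u$, fix a neighbour $u^*$ of largest degree, and put
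$$y_u=\min(x_u,x_{u^*}),\qquad s_u=\sum_{v\sim u,\ v\ne u^*}x_v.$$
The number of $5$-vertex paths with midpoint $u$ is
$$\frac12\sum_{v\sim u}x_v\sum_{v'\sim u,\ v'\ne v}x_{v'}\ge\frac12(s_u+x_{u^*})s_u\ge\frac12s_u(s_u+y_u).$$
Hence
\begin{equation}\label{eq:P5}
\sum_us_u(s_u+y_u)\le2P.
\end{equation}

Let each vertex $u$ pay $\frac12(x_u^2y_u+x_uy_u^2-y_u^3)$ to the edge $uu^*$, and $\frac12x_u(x_u+y_u)x_v$ to every other incident edge $uv$. All payments are nonnegative. We check that an edge $uv$ with $x_u\ge x_v$ receives at least $W_{uv}$. If $v\ne u^*$, then $x_v\le y_u$, and the payment of $u$ suffices. If $v=u^*$, then $y_u=y_v=x_v$. In this case $u$ pays $W_{uv}-x_v^3/2$, and $v$ pays either $x_v^3/2$ or $x_v^2x_u\ge x_v^3/2$. So $Y$ is at most the sum of all payments.

In view of \eqref{eq:P5}, it remains to show that for $0\le y\le x$ and $s\ge0$,
\begin{equation}\label{eq:local}
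\frac{x^2y+xy^2-y^3}2+\frac{x(x+y)s}2\le\frac{x^4}{3t}+\frac{t^2x}6+ts(s+y).
\end{equation}
By homogeneity, we may take $t=1$. Put $B=x^2+xy-2y$ and $B_+=\max(B,0)$. Then
$$\frac{x(x+y)s}2-s(s+y)=\frac{Bs}2-s^2\le\frac{B_+^2}{16},$$
while
\begin{align*}
\frac{x^4}3+\frac x6-\frac{x^2y+xy^2-y^3}2&=\frac{x(x-1)^2(2x+1)}6+\frac{(x-y)^2(x+y)}2\\
&\ge\frac{x^2(x-1)^2}3+\frac{x(x-y)^2}2=:A.
\end{align*}
If $x\le1$, then $B\le x(x-y)$, and so $B_+^2/16\le A$. If $x\ge1$, then
$$B=(x-y)(2-x)+2x(x-1)\le(x-y)+2x(x-1).$$
Using $(\alpha+\beta)^2\le4\alpha^2+\frac43\beta^2$, we find that $B_+^2/16\le\frac14(x-y)^2+\frac13x^2(x-1)^2\le A$. This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} for $k=5$]
Let $Q=\max(|T|,P)$, $\sigma=(24S/Q)^{1/3}$ and $t=\sigma+2$. We have $\sum_vx_v=|T|-2\le Q$ and
$$\sum_vx_v(x_v-2)_+^3\le24\sum_v\binom{x_v+1}4=24S.$$
Minkowski's inequality with weights $x_v$ therefore gives
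$$\Big(\sum_vx_v^4\Big)^{1/3}\le(24S)^{1/3}+2Q^{1/3}=tQ^{1/3}.$$
By Lemma~\ref{lem:five}, it follows that $Y\le(t^2/2+2t)Q$. Hence $q=\sqrt{2(Y+P)/Q}$ satisfies $q^2\le t^2+4t+2\le(\sigma+4)^2$.

We claim that $q^3\le\sigma^3+12q^2$. This is clear for $q\le12$, and otherwise $\sigma^3\ge(q-4)^3\ge q^3-12q^2$. Since $\sigma^3+12q^2=24Z_5(T)/Q$, squaring yields
$$(Y+P)^3\le72\,Z_5(T)^2\,Q,$$
which is the desired inequality.
\end{proof}

For the constructions, we use a variant of the gluing operation of \cite{BL}. Given a rooted tree $G$, form $G^+$ by attaching a path with $k$ edges, the \emph{tail}, to the root. Take $n$ copies of $G^+$, join the free ends of consecutive tails by $n-1$ new edges, and call the resulting tree $G^{(n)}$. Let $p(G)\in\Delta(k)$ be a limit point of the $k$-profiles of $G^{(n)}$ as $n\to\infty$. In the next lemma, the implied constants depend only on $k$.

\begin{lemma}\label{lem:glue}
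For every $k$-vertex tree $H$, we have $c(H,G^{(n)})=n\,(c(H,G^+)+O(1))$. If the diameter of $G$ is less than $k-1$, then $c(P_k,G^+)=|G|+O(1)$.
\end{lemma}

\begin{proof}
A $k$-vertex subtree that uses one of the new edges cannot reach a copy of $G$. It therefore lies in a fixed subtree of $G^{(n)}$ of maximum degree at most $3$, and there are $O(1)$ possibilities for each new edge.

If the diameter of $G$ is less than $k-1$, then every $k$-vertex path in $G^+$ has an end outside $G$. Each vertex of $G$ is the other end of exactly one such path, and $O(1)$ paths avoid $G$.
\end{proof}

Trees of height two, like those below, were used in \cite{BEMS} to show that a bound on $Y$ in terms of a single power sum of the degrees has the optimal exponent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:main} follows from Theorem~\ref{thm:finite} and Lemma~\ref{lem:paths}. To prove sharpness, we define trees $G_y$ and let $y\to\infty$ with $k$ fixed.

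For $k=5$, the root of $G_y$ has $y+1$ children. One of them has $y$ children, and all other vertices are leaves. In $G_y^+$ we have $S\sim y^4/12$, $Y\sim y^3$ and $P\sim2y$. By Lemma~\ref{lem:glue}, the profile $p=p(G_y)$ satisfies
$$p_1\sim\frac{24}{y^3},\qquad1-p_2\sim\frac{12}y\sim(72p_1)^{1/3}.$$

For $k\ge6$, the root of $G_y$ has $x=\lceil(ry^m)^{1/r}\rceil$ children, each of which has $y$ children, and there are no further vertices. The diameter is $4<k-1$, so
$$c(P_k,G_y^+)\sim xy,\qquad c(S_k,G_y^+)=\binom{x+1}m+x\binom{y+1}m\sim\frac{(r+1)xy^m}{m!}=\frac{xy^m}{r!}.$$
Thus $p=p(G_y)$ has $p_1\to0$. By \eqref{eq:main}, $p_2\to1$, and hence $p_1\sim r!\,y^{-r}$. Now choose the root, one of its children $v$, a child of $v$, and $r-1$ other neighbours of the root. This produces
$$xy\binom x{r-1}\sim\frac{r\,y^{m+1}}{(r-1)!}$$
distinct $k$-vertex subtrees of $G_y^+$, none of which is a star. Therefore
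$$1-p_2\ge(1-o(1))\frac{r^2y}x\sim r^{2-1/r}y^{-1/r}\sim C_k\,p_1^{1/r^2}.$$

Finally, for small $\xi>0$, let $y$ be the largest integer with $p_1(G_y)\ge\xi$. In both cases $p_1(G_{y+1})\sim p_1(G_y)$, so $\lambda=\xi/p_1(G_y)\to1$ as $\xi\to0$. Combine $p(G_y)$ and the profile of large stars with weights $\lambda$ and $1-\lambda$. By the convexity of $\Delta(k)$, this gives a point of $\Delta(k)$ with $p_1=\xi$ and $1-p_2\ge(1-o(1))C_k\xi^{\gamma_k}$.
\end{proof}

We close this section with the quantity $\mu_k=\inf\{p_1+p_2:p\in\Delta(k)\}$. Bubeck and Linial \cite{BL} proved that $\mu_k>0$, and that $\mu_k\le(k-3)^2(2/3)^{k/2}$ for even $k\ge6$. Their lower bound was improved in \cite[Corollary 11]{CSW} to $1/(2(k-1)^{k-1}(k-1)!)=k^{-(2+o(1))k}$. The true rate of decay lies strictly between these.

\begin{cor}\label{cor:sum}
For every $k\ge4$,
$$\mu_k\ge\frac{(k-1)!}{k^{k-2}(k-2)^{k-1}}\ge(ek)^{-k},$$
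and $\mu_k=(ek)^{-k}\exp\big(O(\sqrt k\log k)\big)$ as $k\to\infty$.
\end{cor}

\begin{proof}
Root $T$ at a leaf. If $b(u)\le r$, then $b(u)^m\le r^mb(u)$. If $b(u)>r$, then $d(u)=b(u)+1$ and $b(u)^m\le r^m\binom{d(u)}m$, because
$$\frac{m!}{b^m}\binom{b+1}m=\Big(1-\frac1{b^2}\Big)\prod_{i=2}^{m-2}\Big(1-\frac ib\Big)$$
increases for $b\ge r$. So $M_m\le r^m(c(S_k,T)+|T|)$. The first inequality now follows from \eqref{eq:Z} and Lemma~\ref{lem:paths}, and the second from $(k-1)!\ge k^{k-1}e^{-k}$.

For the upper bound, let $k$ be large, $a=\lfloor\sqrt k\rfloor$ and $L=\lfloor(k-1)/a\rfloor$. Let $G$ be the complete $(k-3)$-ary tree of height $L+1$. The maximum degree of $G^{(n)}$ is $k-2$, so it contains no copy of $S_k$. A path is determined by its ends, whence
$$c(P_k,G^{(n)})\le nk|G^+|^2=n\exp\big(O(\sqrt k\log k)\big).$$
To build a $k$-vertex subtree of $G$, take the root and $a$ of its children, then $a$ of the $a(k-3)$ children of these, and so on down to level $L$. Finish with $k-1-aL<a$ vertices on level $L+1$. Since $a!\le ea(a/e)^a$ and $a(L-1)\ge k-2a$, we get
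$$Z_k(G)\ge\binom{a(k-3)}a^{L-1}\ge\Big(\frac{(e(k-4))^a}{ea}\Big)^{L-1}\ge(ek)^k\exp\big(-O(\sqrt k\log k)\big).$$
As $Z_k(G^{(n)})\ge nZ_k(G)$, the profile $p(G)$ gives the required bound.
\end{proof}

\section{Subtrees of two different sizes}\label{sec:sizes}

It was also shown in \cite[Section 3]{CSW} that $p_1^{(k)}(T_n)\to0$ implies $p_2^{(\ell)}(T_n)\to1$ for $\ell\ge k\ge4$, and that this can fail for $\ell<k$. Corollary~\ref{cor:count} supplies a rate for this implication as well.

\begin{theo}\label{thm:sizes}
Let $\ell\ge k\ge4$ and $\gamma=\frac1{(k-2)(\ell-2)}$. There is a constant $C=C(k,\ell)$ such that every tree with at least $\ell$ vertices satisfies
\begin{equation}\label{eq:sizes1}
1-p_2^{(\ell)}(T)\le C\Big(\frac{|T|}{Z_k(T)}\Big)^\gamma.
\end{equation}
Consequently, if $|T_n|\to\infty$, then
\begin{equation}\label{eq:sizes2}
\limsup_{n\to\infty}\big(1-p_2^{(\ell)}(T_n)\big)\le C\limsup_{n\to\infty}p_1^{(k)}(T_n)^\gamma.
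\end{equation}
The exponent $\gamma$ is best possible in \eqref{eq:sizes1} for all $\ell\ge k\ge4$, and in \eqref{eq:sizes2} for all $\ell\ge k\ge6$.
\end{theo}

\begin{proof}
Define $m$, $r$ and $\rho$ as before, but with $\ell$ in place of $k$. All implied constants depend only on $k$ and $\ell$. By Corollary~\ref{cor:count},
$$1-p_2^{(\ell)}(T)\le1-\frac{1-\binom m2\rho^r}{(1+m\rho)^r}=O(\rho).$$
Inequality \eqref{eq:Z} for $k$-vertex subtrees, followed by \eqref{eq:interp} with $\alpha=k-1$, gives
$$\frac{Z_k(T)}{|T|}=O\Big(\frac{M_{k-1}}{M_1}\Big)=O\big(\rho^{-(k-2)(\ell-2)}\big).$$
These two estimates prove \eqref{eq:sizes1}, and Lemma~\ref{lem:paths} then gives \eqref{eq:sizes2}.

For sharpness, let $y$ be large, and let $G$ have height two, with $x=\lceil y^{m/r}\rceil$ children of the root that have $y$ children each. Form $G^{(n)}$ with tails of length $\ell$. Lemma~\ref{lem:glue} then applies to both sizes, with the same proof. The tree $G^{(n)}$ has $O(nxy)$ vertices and at least $nx\binom y{k-1}$ subtrees of order $k$, so
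$$|G^{(n)}|/Z_k(G^{(n)})=O\big(y^{-(k-2)}\big).$$
If $k\ge6$, it has only $O(nxy)$ paths of order $k$, so $p_1^{(k)}(G^{(n)})=O(y^{-(k-2)})$ too. On the other hand, it contains $O(nx^m)$ stars of order $\ell$ and at least $nxy\binom x{r-1}$ other subtrees of order $\ell$. Hence $1-p_2^{(\ell)}(G^{(n)})$ is at least a positive constant times $y/x\sim y^{-1/(\ell-2)}$. Letting $y\to\infty$ rules out every exponent greater than $\gamma$.
\end{proof}

The restriction $k\ge6$ for the sharpness of \eqref{eq:sizes2} cannot simply be dropped: for $k=\ell=5$, Theorem~\ref{thm:main} gives the exponent $1/3$ instead of $1/9$.

\end{document}
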